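\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbf F}
\def\P{\mathbf P}
\def\cD{\mathcal D}
\def\cQ{\mathcal Q}
\def\cX{\mathcal X}
\def\fq{\mathbf F_{q^2}}
\def\kb{\bar k}
\def\Fr{\mathrm{Fr}}
\def\dv{\mathrm{div}}

\begin{document}

\title[The third largest genus of a maximal curve]
{On the third largest genus of a maximal curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korchm\'aros and Torres proved that an $\fq$-maximal curve of genus
$g>\lfloor(q^2-q+4)/6\rfloor$ has $g=\lfloor(q-1)^2/4\rfloor$ or
$g=q(q-1)/2$, and that such a curve is determined by its genus. We give a
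short proof of their theorem with the following features.
\begin{enumerate}
\item[\rm(1)] The only result on maximal curves that we quote is the linear
equivalence $qP+\Fr(P)\sim(q+1)P_0$.
\item[\rm(2)] Two lemmas of linear algebra replace the theorems of
Castelnuovo and Halphen. Neither uniform position nor St\"ohr--Voloch theory
is used.
\item[\rm(3)] The natural embedding theorem and the equations of the curves
are derived along the way.
\item[\rm(4)] A restriction on $g$ in two conditions of the original theorem
is removed.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A curve $\cX$ of genus $g$ over $\fq$ is called {\em $\fq$-maximal} when it
has as many rational points as the Hasse--Weil bound allows, that is,
$$
\#\cX(\fq)=q^2+1+2qg\, .
$$
The top of the spectrum of genera of such curves is described by the numbers
$$
g_1:=\frac{q(q-1)}2\, ,\qquad
g_2:=\Big\lfloor\frac{(q-1)^2}4\Big\rfloor\, ,\qquad
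g_3:=\Big\lfloor\frac{q^2-q+4}6\Big\rfloor\, .
$$
Ihara \cite{ihara} showed that $g\le g_1$, and R\"uck and Stichtenoth
\cite{rs} that equality characterizes the Hermitian curve. Fuhrmann and Torres
\cite{ft} excluded the range $g_2<g<g_1$. The curves of genus $g_2$ were
determined in \cite{fgt} for odd $q$, and in \cite{at} for even $q$ under a
hypothesis on a Weierstrass point. Korchm\'aros and Torres \cite{kt} then
removed that hypothesis and proved that
\begin{equation}\label{gap}
g\le g_3\qquad\text{or}\qquad g\in\{g_1,g_2\}\, .
\end{equation}
Both facts come from their main theorem \cite[Thm.~3.1]{kt}, which describes
the curves with $g_3<g\le g_2$ in six equivalent ways. Our purpose is to give
a simpler proof of that theorem and of \eqref{gap}; see Theorem \ref{main} and
Corollary \ref{cor}.

The proof in \cite{kt} embeds $\cX$ in $\P^3$ by means of the natural
embedding theorem \cite{kt1} and Castelnuovo's bound. It then places $\cX$ on
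a quadric by Halphen's theorem in positive characteristic, with additional
arguments, mostly through reflexivity and monodromy, for eight small values of
$q$. St\"ohr--Voloch theory and, for even $q$, a long count of rational points
on lines produce a special Weierstrass point. The classification theorems of
\cite{fgt} and \cite{at} finish the proof.

The subject has advanced considerably since then. Tafazolian \cite{taf} proved
the analogous gap theorem in every Frobenius dimension at least four, using a
theorem of Kadets on sectional monodromy; he takes the case of dimension three
from \cite{kt}. Ma and Wang \cite[Thm.~A]{mw} characterized the quotients of
the Hermitian curve by groups of order at most $q^{1/3}$ by their genus. For
$q\ge8$ this contains the classification above, and their argument also builds
on the embedding theorem and on a genus bound for space curves.

We keep the outline of \cite{kt} (quadric, special point, equation) and change
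the proof of each step. The main idea is to work with a function $t$ whose
divisor is $qP+\Fr(P)-(q+1)P_0$, where $P$ is {\em not} rational. The shape of
this divisor shows at once that the cover $t:\cX\to\P^1$ has no intermediate
curve. This property serves as a substitute for uniform position, and it
reduces the bounds of Castelnuovo and Halphen to two short lemmas on products
of subspaces in a field. Once $\cX$ is on a quadric, the special point is
found by looking at the osculating plane at a ramification point of a ruling,
or at the vertex. Finally, the seesaw principle gives a Hermitian relation
among the functions in $L((q+1)P_0)$. The embedding theorem follows from it,
and so does the equation of $\cX$, by comparing coefficients.

Several ingredients are due to others. Lemma \ref{cd} is the linear
Cauchy--Davenport inequality of Hou, Leung and Xiang \cite{hlx}, see also
\cite{el}, and we prove it by the usual Dyson transform. Lemma \ref{plane} is a
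version for fields of a classical estimate for the Hilbert function of a plane
section, see \cite{harris} and \cite[Ch.~3]{eh}; the use of orthogonal
complements in its proof is borrowed from \cite{bsz}. Linear addition theorems
over a rational subfield of a function field appear in \cite{cz}, and related
inequalities for covers without intermediate curves in \cite[Sect.~5]{lv}. The
content of Lemma \ref{herm} is that of \cite{kt1}, where it is proved by a
different method. Rulings are also studied by means of the divisors
$qP+\Fr(P)$ in \cite{taf} and \cite{mw}, and we claim no priority for the idea
of Proposition \ref{cone}.

\section{Background}\label{s2}

This section contains two lemmas on field extensions and one on maximal
curves, all with proofs.

{\bf Convention.} Curves are projective, non-singular and geometrically
irreducible. We write $k=\fq$. Points, divisors and Riemann--Roch spaces $L(D)$
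are taken over $\kb$, and {\em rational} means defined over $k$. We put
$a_+:=\max(a,0)$.

\subsection{Products of subspaces in a field extension}\label{s2.1}

Let $F/K$ be a field extension of finite degree $d$ {\em with no intermediate
field other than $K$ and $F$}. Subspaces and dimensions are over $K$. For
subspaces $A,B\subseteq F$, let $AB$ be the span of the products $ab$ with
$a\in A$ and $b\in B$. Powers $A^n$ are formed in the same way, with $A^0=K$.

\begin{lemma}\label{cd}
If $A$ and $B$ are non-zero, then
$$
\dim AB\ge\min(d,\ \dim A+\dim B-1)\, .
$$
\end{lemma}

\begin{proof}
We use induction on $\dim B$. The cases $\dim B=1$ and $A=F$ are clear, so we
exclude them. After scaling $B$ we may assume that $1\in B$. Then $K[B]=F$.
Since $A$ is not an ideal of $F$, there is $a\in A$ with $aB\not\subseteq A$.
Put
$$
A_1:=A+aB\, ,\qquad B_1:=B\cap a^{-1}A\, .
$$
Then $1\in B_1\ne B$, $A_1B_1\subseteq AB$, and
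$\dim A_1+\dim B_1=\dim A+\dim B$. The induction hypothesis for $A_1,B_1$
gives the result.
\end{proof}

\begin{lemma}\label{plane}
Let $W$ be a subspace containing $1$, and put $h_n:=\dim W^n$. Assume that
$h_1=3$ and $h_2=6$. Then $h_n\ge3n$ whenever $h_n\le d-2$.
\end{lemma}

\begin{proof}
Let $n$ be the least counterexample. Then $n\ge3$ and $h_n-h_{n-1}\le2$.

The graded algebra $K\oplus W/K\oplus W^2/W\oplus\cdots$ is generated by two
elements of degree one. Write it as $K[X,Y]/J$, so that
$\dim J_i=i+1-(h_i-h_{i-1})$. Thus $\dim J_n\ge n-1>0$. The spaces $XJ_n$ and
$YJ_n$ are different, as one sees from the highest power of $X$ occurring in
each. Hence $\dim J_{n+1}\ge n$, that is, $h_{n+1}-h_n\le2$. Together with
Lemma \ref{cd} for $W^{n-1}$ and $W^2$, this gives
$$
h_{n-1}+4\ge h_{n+1}\ge\min(d,\ h_{n-1}+5)\, .
$$
Therefore $h_{n-1}\ge d-4$.

Fix a non-zero linear form $\tau:F\to K$, and take orthogonal complements for
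the non-degenerate pairing $\tau(ab)$. As $h_n\le d-2$, there are independent
$b_1,b_2\in(W^n)^\perp$. The three-dimensional spaces $b_1W$ and $b_2W$ lie in
$(W^{n-1})^\perp$, which has dimension at most $4$, so their intersection has
dimension at least $2$. Put $b:=b_1/b_2\notin K$. We obtain independent
$w_1,w_2\in W$ with $bw_1,bw_2\in W$. Since $h_2=6$, the map
$\mathrm{Sym}^2W\to W^2$ is bijective, and so the identity
$$
w_1\cdot(bw_2)=w_2\cdot(bw_1)
$$
holds in the polynomial ring $\mathrm{Sym}\,W$. By unique factorization, $w_1$
is a $K$-multiple of $w_2$ or of $bw_1$. Both are impossible.
\end{proof}

\subsection{$\fq$-maximal curves}\label{s2.2}

From now on $\cX$ is an $\fq$-maximal curve of genus $g$, and $\Fr$ is its
Frobenius morphism over $k$. Frobenius acts on the Jacobian of $\cX$ as
multiplication by $-q$. In terms of divisors \cite[Cor.~1.2]{fgt},
\begin{equation}\label{fe}
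qP+\Fr(P)\sim(q+1)P_0\qquad\text{for all $P\in\cX$ and $P_0\in\cX(k)$.}
\end{equation}
Hence $\cD:=|(q+1)P_0|$ has no base point and does not depend on $P_0$. Let
$N:=\dim\cD$, and let $\pi:\cX\to\P^N$ be the associated morphism. The
multiplicities with which a point $P$ occurs in the divisors of $\cD$ are
denoted by $j_0(P)<\dots<j_N(P)$. If $P$ is rational, they are the numbers
$q+1-s$, where $s\le q+1$ runs through the Weierstrass non-gaps at $P$.

Besides \eqref{fe}, we use only textbook facts, among them the following.
\begin{itemize}
\item The seesaw principle \cite[Sect.~5, Cor.~6]{mumford}: a line bundle on a
product of curves $Y\times Z$ is trivial if it is trivial on every
$\{y\}\times Z$ and on one $Y\times\{z\}$.
\item If $A$ is a separable additive polynomial of degree $a$, and $b\ge1$ is
prime to $q$, then the non-singular model of $A(y)=x^b$ has genus
\begin{equation}\label{genus}
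(a-1)(b-1)/2\, ;
\end{equation}
see \cite[Prop.~3.7.10]{sti}.
\item Two functions of coprime degrees on a curve generate its function field.
\end{itemize}

\begin{lemma}\label{herm}
Let $P_0\in\cX(k)$, and let $f_0=1,f_1,\dots,f_N\in k(\cX)$ be a basis of
$L((q+1)P_0)$ with strictly increasing pole orders.
\begin{enumerate}
\item[\rm(1)] There are $z\in k(\cX)$ with pole divisor $(q+1)P_0$, and
$c_{ij}\in k$ with $c_{ji}=c_{ij}^q$, such that
\begin{equation}\label{rel}
z^q+z=\sum_{i,j=1}^{N-1}c_{ij}f_i^qf_j\, .
\end{equation}
\item[\rm(2)] $N\ge2$, the pole order of $f_{N-1}$ is $q$, and
$c_{N-1,N-1}\ne0$.
\item[\rm(3)] $\pi$ is a closed embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A prime will denote conjugation by the involution $c\mapsto c^q$ of $k$.
Raising coordinates to the $q$-th power gives purely inseparable morphisms
$\varphi:\cX\to\cX'$ and $\varphi':\cX'\to\cX$ of degree $q$. They satisfy
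$\varphi'\circ\varphi=\Fr$, $\varphi(P_0)=P_0'$, and $f'\circ\varphi=f^q$ for
$f\in k(\cX)$. On $\cX'\times\cX$, let $\Theta$ be the sum of the graphs of
$\varphi$ and $\varphi'$. For $P\in\cX$,
\begin{equation}\label{slices}
\Theta|_{\{\varphi(P)\}\times\cX}=qP+\Fr(P)\, ,\qquad
\Theta|_{\cX'\times\{P\}}=\varphi(P)+q\,\varphi'^{-1}(P)\, .
\end{equation}
By \eqref{fe} and the seesaw principle, $\Theta$ is linearly equivalent to
$$
E:=(q+1)\big(\{P_0'\}\times\cX+\cX'\times\{P_0\}\big)\, .
$$
Both divisors are defined over $k$. By the K\"unneth formula, $\Theta$ is
therefore the zero divisor of a section
$$
h=\sum_{i,j=0}^Na_{ij}\,f_i'\otimes f_j\, ,\qquad a_{ij}\in k\, ,
$$
of $\mathcal O(E)$. Conjugation followed by the exchange of the two factors
preserves $\Theta$ and $E$. Hence $a_{ji}^q=\lambda a_{ij}$ for a constant
$\lambda$, and $\lambda^{q+1}=1$. Multiplying $h$ by $\mu\in k$ with
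$\mu^{q-1}=\lambda^{-1}$, we may assume that $a_{ji}^q=a_{ij}$.

The restriction of the section $h$ to $\{P_0'\}\times\cX$ is
$\sum_ja_{Nj}f_j$, up to a non-zero scalar. Its zero divisor is $(q+1)P_0$, so
as a function it is a non-zero constant. Thus $a_{0N}\ne0$, and
$a_{Nj}=a_{jN}=0$ for $j\ge1$. Moreover $h$ vanishes on the graph of
$\varphi$, which means that $\sum a_{ij}f_i^qf_j=0$. This is \eqref{rel} with
$c_{ij}:=-a_{ij}$ and $z:=\eta+\sum_{j\ge1}a_{0j}f_j$, where $\eta\in k$
satisfies $\eta^q+\eta=a_{00}$.

(2) The left side of \eqref{rel} has pole order $q^2+q$. A term $f_i^qf_j$ on
the right reaches this order only if $f_i$ and $f_j$ both have pole order $q$.

(3) The point $\pi(P)$ determines the restriction of $h$ to
$\cX'\times\{P\}$ up to a scalar. So it determines the second divisor in
\eqref{slices}, whose only multiple point is $\varphi'^{-1}(P)$. Hence $\pi$
is injective. It remains to see that $j_1(P)=1$ for all $P$. For rational $P$
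this is (2) with $P_0=P$. Otherwise $P$ is a simple point of the divisor
$q\,\Fr^{-1}(P)+P\in\cD$.
\end{proof}

\begin{corollary}\label{two}
If $N=2$, then $\cX$ is $k$-isomorphic to the Hermitian curve
$z^q+z=x^{q+1}$, and $g=g_1$.
\end{corollary}

\begin{proof}
Relation \eqref{rel} reads $z^q+z=c_{11}f_1^{q+1}$ with $c_{11}\in\F_q^*$.
Take $x:=\mu f_1$, where $\mu\in k$ and $\mu^{q+1}=c_{11}$, and use
\eqref{genus}.
\end{proof}

\section{On maximal curves of genus greater than $g_3$}\label{s3}

We keep the notation of Sect.~\ref{s2.2}, identify $\cX$ with $\pi(\cX)$, and
write $2\cD:=|2(q+1)P_0|$.

\begin{theorem}[Korchm\'aros--Torres]\label{main}
For an $\fq$-maximal curve $\cX$ of genus $g$, with $q\ge7$, each of the
following statements implies all the others:
\begin{enumerate}
\item[\rm(1)] $g_3<g\le g_2$;
\item[\rm(2)] $N=3$ and $\cX$ is contained in a quadric surface;
\item[\rm(3)] $N=3$ and $\dim(2\cD)=8$;
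\item[\rm(4)] $N=3$ and $j_2(P)=\lfloor(q+2)/2\rfloor$ for some
$P\in\cX(\fq)$;
\item[\rm(5)] $\cX$ is $\fq$-isomorphic to the non-singular model of
\begin{align*}
y^q+y&=x^{(q+1)/2} &&\text{if $q$ is odd,}\\
y^{q/2}+y^{q/4}+\dots+y^2+y&=x^{q+1} &&\text{if $q$ is even;}
\end{align*}
\item[\rm(6)] $g=g_2$, which is Castelnuovo's number for degree $q+1$ in
$\P^3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For every $q$, an $\fq$-maximal curve has genus $g\le g_3$, $g=g_2$, or
$g=g_1$.
\end{corollary}

\begin{remark}
In \cite{kt}, conditions (2) and (3) also require that $g\ne(q^2-2q+3)/6$ when
$q\equiv3,5\pmod 6$. This requirement follows from (1), so Theorem \ref{main}
contains the original statement. The value $g_3$ is attained for every $q$;
see the examples collected in \cite[Sect.~3]{kt}.
\end{remark}

The proof rests on three propositions, which give in turn the quadric, the
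special point, and the equation. Fix $P_0\in\cX(k)$ and put $d:=q+1$. For
$n\ge1$, let $\gamma_n$ be the number of Weierstrass gaps $s$ at $P_0$ with
$(n-1)d<s\le nd$. Thus $g=\sum_{n\ge1}\gamma_n$. We shall compare this sum with
\begin{equation}\label{sums}
g_2=\sum_{n\ge1}(q-2n)_+\, ,\qquad
g_3=\sum_{n\ge1}(d-3n)_++
\begin{cases}1&\text{if $3\mid d$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Both identities come from summing an arithmetic progression. The second sum is
$d(d-3)/6$ if $3\mid d$, and $q(q-1)/6$ otherwise.

\begin{proposition}\label{quadric}
Assume that $N\ge3$.
\begin{enumerate}
\item[\rm(1)] $\gamma_n\le(q-n(N-1))_+$ for all $n\ge1$. In particular
$g\le g_2$.
\item[\rm(2)] If $g>g_3$, then $N=3$ and $\cX$ is contained in a quadric
surface.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a non-rational point $P$. By \eqref{fe} there is a function $t$ with
$$
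\dv(t)=qP+\Fr(P)-dP_0\, .
$$
Put $F:=\kb(\cX)$ and $K:=\kb(t)$, so that $[F:K]=d$. An intermediate field
corresponds to a factorization $\cX\to Y\to\P^1$ of $t$. If $P$ and $\Fr(P)$
have different images in $Y$, then $\Fr(P)$ is unramified over $Y$ and alone
in its fibre, so $\cX\to Y$ has degree one. If they have the same image, that
image is the only zero of $t$ on $Y$ and it is simple, so $Y\to\P^1$ has
degree one. Hence Sect.~\ref{s2.1} applies to $F/K$.

Since $d$ is a non-gap at $P_0$, exactly $d-\gamma_n$ residue classes modulo
$d$ contain a non-gap $\le nd$. For each of them, choose a function in
$L(ndP_0)$ whose pole order is the least non-gap in the class. The products of
these functions with powers of $t$ realize every non-gap $\le nd$, so their
span contains $L(ndP_0)$. The chosen functions are independent over $K$,
because the valuations at $P_0$ of the elements of $K^*$ are multiples of $d$.
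Thus the $K$-span of $L(ndP_0)$ has dimension $d-\gamma_n$. Let $W$ be the
$K$-span of $L(dP_0)$, and $h_n:=\dim_KW^n$. We have shown that
\begin{equation}\label{gh}
h_1=N\, ,\qquad h_n\le d-\gamma_n\, .
\end{equation}

(1) Lemma \ref{cd} and induction give $h_n\ge\min(d,\,n(N-1)+1)$. Now apply
\eqref{gh} and \eqref{sums}.

(2) If $N\ge4$, then (1) and \eqref{sums} give $g\le g_3$. So $N=3$, and
$h_2\le6$.

Suppose that $h_2=6$. If $\gamma_n\ge2$, then $h_n\le d-2$, and Lemma
\ref{plane} gives $\gamma_n\le d-3n$. If $\gamma_n=1$, then $h_n\le d-1$, so
$h_{n-1}\le d-3$ by Lemma \ref{cd}, and $3n\le d$ by Lemma \ref{plane}. Hence
$\gamma_n\le(d-3n)_+$ for all $n$, except that $\gamma_n$ may be $1$ when
$3n=d$. By \eqref{sums} we get $g\le g_3$, against the hypothesis.

Therefore $h_2\le5$. Let $1,x,y,t$ be a basis of $L(dP_0)$. Then
$1,x,y,x^2,xy,y^2$ satisfy a linear relation with coefficients in $\kb[t]$,
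not all divisible by $t$. Separating the constant terms of the coefficients,
we obtain
$$
G(x,y)=tf\, ,
$$
where $G$ is a non-zero polynomial over $\kb$ of degree at most $2$, and
$f\in\kb[t,x,y]$. The function $f$ has no pole outside $P_0$, and its pole
order is at most $2d-d=d$. So $f$ is a linear combination of $1,x,y,t$, and
$G(x,y)=tf$ is the equation of a quadric containing $\cX$.
\end{proof}

\begin{proposition}\label{cone}
Assume that $N=3$, $q\ge4$, and that $\cX$ is contained in a quadric $\cQ$.
Then $\cQ$ is a cone, and $\lfloor(q+1)/2\rfloor$ is a non-gap at some
rational point of $\cX$.
\end{proposition}

\begin{proof}
Let $\Pi_P$ be the plane that cuts out $qP+\Fr(P)$. It contains the tangent
line $T_P$ of $\cX$ at $P$. We have $g>0$, for otherwise $N=q+1>3$. So every
non-constant morphism $\cX\to\P^1$ has a ramification point, by the Hurwitz
formula. Since $\cX$ lies in no plane, $\cQ$ is either non-singular or a cone
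over a non-singular conic.

Suppose that $\cQ$ is non-singular. Its two rulings cut out the fibres of two
morphisms $\cX\to\P^1$ whose degrees add up to $q+1$. Let $P$ be a
ramification point of one of them. Then $T_P$ belongs to the corresponding
ruling, and so $\Pi_P$ also contains a line $\ell$ of the other ruling. The
fibre cut out by $\ell$ is at most $qP+\Fr(P)$, and it contains $P$ at most
once because $\ell\ne T_P$. Hence the other morphism has degree at most $2$.
By symmetry both do, and $q+1\le4$, a contradiction.

So $\cQ$ is a cone. Projection from its vertex $V$ gives a morphism $\rho$
from $\cX$ onto a conic; let $m$ be its degree. Put $\epsilon:=1$ if
$V\in\cX$, and $\epsilon:=0$ otherwise. As $\cX$ is non-singular, each plane
through $V$ cuts out a divisor $\epsilon V+A_1+A_2$, where $A_1$ and $A_2$ are
fibres of $\rho$. Thus $q+1=2m+\epsilon$, and $m=\lfloor(q+1)/2\rfloor\ge2$.

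If $\epsilon=1$, let $P:=V$. If $\epsilon=0$, let $P$ be a ramification point
of $\rho$, so that $V\in T_P$. In both cases $V\in\Pi_P$, and we get two
fibres with
$$
A_1+A_2=(q-\epsilon)P+\Fr(P)\, .
$$
Since $m\ge2$, both fibres contain $P$, and so they are equal. All
multiplicities on the right are then even, which forces $\Fr(P)=P$. Thus $P$
is rational and $mP$ is a fibre of $\rho$. Hence $m$ is a non-gap at $P$.
\end{proof}

\begin{proposition}\label{equation}
Assume that $N=3$, $q\ge4$, and that $m:=\lfloor(q+1)/2\rfloor$ is a non-gap
at a rational point. Then $\cX$ is as in Theorem \ref{main}(5).
\end{proposition}

\begin{proof}
Take that point as $P_0$, and let $u\in k(\cX)$ have pole divisor $mP_0$. Then
$F:=\kb(\cX)$ has degree $m$ over $\kb(u)$. An element of $\kb(u)$ with no
pole outside $P_0$ is a polynomial in $u$.

{\em Case 1: $q$ is even.} Lemma \ref{herm} with $f_1=u$ and $f_2=u^2$ gives
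\begin{equation}\label{even}
z^q+z=au^{2q+2}+bu^{2q+1}+b^qu^{q+2}+cu^{q+1}\, ,
\end{equation}
where $a,c\in\F_q$ and $a\ne0$. We have $F=\kb(u,z)$, and the conjugates of
$z$ over $\kb(u)$ lie in $z+\F_q$. So $F/\kb(u)$ is Galois, and its group acts
on $z$ as the translations by a subgroup of index $2$ of $\F_q$. The
polynomial $T(Y):=Y^{q/2}+\dots+Y^2+Y$ induces the trace $\F_q\to\F_2$. After
multiplying $z$, and with it \eqref{even}, by an element of $\F_q^*$, we may
assume that the subgroup is the kernel of this trace. Then $T(z)$ is
invariant, so $T(z)=r(u)$ for a polynomial $r$ of degree $q+1$.

As $T^2+T=Y^q+Y$, the right side of \eqref{even} equals $r^2+r$. The
coefficient of $u^{2q+1}$ shows that $b=0$. Write $r=eu^{q+1}+s$ with $e\ne0$
and $\deg s\le q$. Then $s^2+s=(c+e)u^{q+1}$. Since $q+1$ is odd, this forces
$e=c$ and $s\in\F_2$. Choose $\mu\in k$ with $\mu^{q+1}=c$, and $\eta\in\F_q$
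with $T(\eta)=s$. Then $x:=\mu u$ and $y:=z+\eta$ satisfy $T(y)=x^{q+1}$.

{\em Case 2: $q$ is odd.} Apply Lemma \ref{herm} to a basis $1,u,v,u^2$, where
$v$ has pole order $q$. After scaling $v$ we may assume that $c_{22}=1$. Let
$\alpha\ne0$ and $\delta$ be the coefficients of $u^2$ and $v$ in $z$, and put
$w:=v+c_{21}u-\delta^q$. Then $w^{q+1}$ absorbs all the terms of \eqref{rel}
that involve $v$, and \eqref{rel} takes the form
\begin{equation}\label{odd}
w^{q+1}=\alpha^qu^{2q}+cu^{q+1}+\beta^qu^q+\alpha u^2+\beta u+c_0
\end{equation}
with coefficients in $k$. We have $F=\kb(u,w)$, and the conjugates of $w$ over
$\kb(u)$ are multiples of $w$ by roots of unity. So $F/\kb(u)$ is Galois, and
its group acts on $w$ through the $m$-th roots of unity. Hence $w^m=r(u)$ for
a polynomial $r$ of degree $q$. Its coefficients lie in $k$, because
$u,w\in k(\cX)$.

The right side of \eqref{odd} equals $r^2$. It has no term of degree strictly
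between $q+1$ and $2q$, so $r=au^q+bu+e$. The coefficients of $u^{2q}$ and
$u^2$ give $a^2=b^{2q}\ne0$, and those of $u^q$ and $u$ give $ae=(be)^q$.
Therefore $a=\sigma b^q$ and $e^q=\sigma e$, with $\sigma=\pm1$. Choose
$\lambda\in k$ with $\lambda^{(q^2-1)/2}=\sigma$, and put $\mu:=\lambda^m$.
Then $\mu^q=\sigma\mu$, so
$$
(\lambda w)^m=(\mu bu)^q+\mu bu+\mu e\, ,\qquad \mu e\in\F_q\, .
$$
Choose $\eta\in k$ with $\eta^q+\eta=\mu e$. Then $x:=\lambda w$ and
$y:=\mu bu+\eta$ satisfy $y^q+y=x^{(q+1)/2}$.

In both cases $x$ and $y$ lie in $k(\cX)$ and have coprime degrees, so
$k(\cX)=k(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $N=3$ and that $P$ is rational. By Lemma \ref{herm}(2), the
non-gaps at $P$ up to $q+1$ are $0<s<q<q+1$ for some $s$, and
$j_2(P)=q+1-s$. So (4) says that $N=3$ and that $\lfloor(q+1)/2\rfloor$ is a
non-gap at a rational point.

(1)$\Rightarrow$(2): Since $g<g_1$, Corollary \ref{two} gives $N\ge3$. Apply
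Proposition \ref{quadric}(2).

(2)$\Rightarrow$(4)$\Rightarrow$(5): These are Propositions \ref{cone} and
\ref{equation}.

(5)$\Rightarrow$(6): This is formula \eqref{genus}.

(6)$\Rightarrow$(1): For $q\ge7$ we have $g_2\ge q(q-2)/4>(q^2-q+4)/6$.

(3)$\Rightarrow$(2): The ten quadratic monomials in a basis of $L(dP_0)$ lie
in the nine-dimensional space $L(2dP_0)$, so they are dependent.

(2)$\Rightarrow$(3): We already know that (2) implies $g=g_2$. By
\eqref{sums}, every inequality $\gamma_n\le(q-2n)_+$ of Proposition
\ref{quadric}(1) is then an equality. Hence
$\dim(2\cD)=2d-\gamma_1-\gamma_2=8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $N=2$, then $g=g_1$ by Corollary \ref{two}. Otherwise $g\le g_2$ by
Proposition \ref{quadric}(1). For $q\le5$ we have $g_2\le g_3$, and for
$q\ge7$ the implication (1)$\Rightarrow$(6) of Theorem \ref{main} applies.
\end{proof}

\end{document}
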